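\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Aop}{{A^{\op}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\umod}{U\mbox{-}\mathbf{Mod}}
\newcommand{\ucomod}{U\mbox{-}\mathbf{Comod}}
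\newcommand{\Lax}{\mathbf{Lax}}
\newcommand{\Oplax}{\mathbf{Oplax}}
\newcommand{\la}{\rightharpoonup}
\newcommand{\ra}{\leftharpoonup}
\newcommand{\Ut}{U_{\triangleleft}}
\newcommand{\sU}{{}_{\triangleright}U}
\newcommand{\tU}{{}_{\blacktriangleright}U}
\newcommand{\Us}{U_{\blacktriangleleft}}

\begin{document}

\title{Centres and traces over Hopf algebroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kowalzig's description of anti Yetter-Drinfel'd
contramodules and modules over a Hopf algebroid in terms of bimodule category
centres, and of the resulting formula for the cocyclic operator. The method is
to classify traces without asking them to be invertible, and to decide
invertibility afterwards from a single endomorphism. For comodules, this gives
the theorem under weaker hypotheses. For modules, it shows that in the unstable
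case the centre has to be replaced by the weak centre, and we give an example
in which the two differ.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The coefficients of Hopf-cyclic theories carry two structures: an action
together with either a coaction or a contraaction. The two are tied to each
other by an \emph{anti Yetter-Drinfel'd (aYD)} condition, and a further
\emph{stability} condition makes the theory cyclic. These conditions have a
categorical meaning. They say that the functor represented by the coefficient
does not see cyclic permutations of tensor factors, or equivalently that the
coefficient is central for the two actions given by the internal Homs.

For modules, Kobyzev and Shapiro \cite{KS} established this over Hopf algebras
with bijective antipode and, using the weak centre, over Hopf algebroids with an
antipode. Shapiro \cite{Sha} treated comodules over Hopf algebras with bijective
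antipode. Kowalzig \cite{Kow} took up both cases for left and right Hopf
algebroids, where no antipode is available.

\subsection{Aims and objectives}
Our aim is a simpler proof of the three main theorems of \cite{Kow}. The proof
given there computes the internal Homs and the three associativity constraints,
and then verifies the axioms of a central structure on these models. For
comodules, it needs two kinds of rational morphisms and the interplay of both
inverse Hopf-Galois maps.

We work directly with natural maps
$\Hom(X\ot Y,M)\to\Hom(Y\ot X,M)$, and we do not require them to be invertible.
Naturality forces a one-line formula, in which the axioms of a trace become the
axioms of an aYD object one by one. For modules we move the last tensor factor to
the front, and for comodules the first one to the back. With this choice, both
classifications use the left Hopf structure only. No associativity constraint
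is computed, no rational morphism occurs, and the only thing ever used about the
right Hopf-Galois map is that it is bijective.

Several ingredients are known. The passage between centres and traces is in
\cite{HKS}, \cite[Lem.~2.5]{KS} and \cite[Lem.~2.9]{Kow}. Rotating twice in
order to prove invertibility is the idea of \cite[Lem.~2.4]{KS}, and the twist
$\sigma$ below appears for Hopf algebras in \cite{Sha}. As in \cite{KS,Kow}, we
recover the contraaction by evaluating at $1$, and as in \cite{Sha,Kow}, we
exhaust comodules by finitely generated ones. Studying internal Homs through
cofree comodules is a technique found in \cite[\S1.3]{Hov}. None of these
results is assumed here. We use only elementary category theory, basic facts on
comodules, and the identities listed in Appendix~\ref{app}.

\subsection{Main results}
Lemma~\ref{closed1}, Theorem~\ref{main1} and Proposition~\ref{inv1} give:

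\begin{theorem}\label{A}
Let $(U,A)$ be a left Hopf algebroid. Then $\umod$ is biclosed, hence a bimodule
category over its opposite, and its weak centre is isomorphic to the category of
aYD contramodules. The stable centre corresponds to the stable aYD contramodules,
and the centre to those $(M,\gamma)$ for which
$\sigma\colon m\mapsto\gamma(v\mapsto vm)$ is bijective. If $U$ is also right
Hopf and $\sU$ is projective, then $\sigma$ is always bijective.
\end{theorem}

This departs from \cite[Thms.~1.1 and 3.8]{Kow} in one respect. There it is
asserted, for every left Hopf algebroid, that the same correspondence takes
\emph{all} aYD contramodules into the centre, whose structure maps are
isomorphisms by definition. The proof there addresses invertibility only in the
stable case, and the assertion is false in general: by Example~\ref{counter}, it
fails for every Hopf algebra whose antipode is not bijective. Theorem~\ref{A}
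corrects it under the original hypotheses.

Theorem~\ref{cyclic} recovers \cite[Thm.~1.2]{Kow}, together with a proof of the
cocyclic identities:

\begin{theorem}\label{B}
For a stable aYD contramodule $(M,\gamma)$ over a left Hopf algebroid,
$\Hom_U(-,M)$ is a trace functor on $\umod$. Its trace makes
$C^\bullet(U,M)=\Hom_\Aop(U^{\ot_\Aop\bullet},M)$ a cocyclic module with
\begin{equation}\label{tau}
(\tau f)(u^1,\dots,u^q)
=\gamma\big(v\mapsto w_+f(w_-v,u^1_{(1)},\dots,u^{q-1}_{(1)})\big),
\end{equation}
where $w=u^1_{(2)}\cdots u^{q-1}_{(2)}u^q$. If $\Ut$ is projective, then
$C^\bullet(U,M)$ computes $\Ext^\bullet_U(A,M)$.
\end{theorem}

Finally, Lemma~\ref{closed2}, Theorem~\ref{main2} and Proposition~\ref{inv2}
give:

\begin{theorem}\label{C}
Let $(U,A)$ be a left Hopf algebroid with $\Ut$ projective. Then $\ucomod$ is
biclosed, hence a bimodule category over its opposite, and its stable centre is
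isomorphic to the category of stable aYD modules. If $U$ is also right Hopf and
$\sU$ is flat, then its centre is isomorphic to the category of all aYD modules.
\end{theorem}

This contains \cite[Thms.~1.3 and 4.14]{Kow}, where both Hopf structures and the
projectivity of both $\Ut$ and $\sU$ are assumed for all the assertions.

\subsection{Notation and conventions}
We work over a commutative ring $k$. Throughout, $(U,A)$ is a left bialgebroid
that is left Hopf, with source $s$, target $t$ and translation map
$u\mapsto u_+\ot u_-$; see Appendix~\ref{app}. We write $\Hom_A$ and $\Hom_\Aop$
for left and right $A$-linear maps, and $\Hom^U$ for colinear ones. Between
$U$-modules or $U$-comodules, $\ot$ is the monoidal product $\ot_A$. On
elements, we omit the subscripts of tensor products.

\section{Categorical preliminaries}

Let $(\cC,\ot,\one)$ be a monoidal category, whose constraints we suppress. When
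an object $M$ is fixed, we write $T=\Hom_\cC(-,M)$.

\subsection{Biclosed categories and their centres}
The category $\cC$ is \emph{biclosed} if it has internal Homs
$Y\la M=\hom^r(Y,M)$ and $M\ra Y=\hom^\ell(Y,M)$, which represent the functors
$T(-\ot Y)$ and $T(Y\ot-)$, respectively.

\begin{lem}\label{bimod}
A biclosed category $\cC$ is a bimodule category over $\cC^\op$ by means of
$\la$ and $\ra$.
\end{lem}

\begin{proof}
The rules $Y\la F=F(-\ot Y)$ and $F\ra Y=F(Y\ot-)$ define commuting left and
right actions of $\cC^\op$ on presheaves $F$ on $\cC$. Biclosedness says that
they preserve representability, so they restrict along the Yoneda embedding.
\end{proof}

The resulting constraints are those induced by the adjunctions, as in
\cite[Lem.~2.5]{Kow}. On presheaves they are identities, and we suppress them too.

\begin{dfn}
The \emph{weak centre} of $\cC$ consists of objects $M$ together with natural
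morphisms $\tau_Y\colon Y\la M\to M\ra Y$ such that
\begin{equation}\label{hex}
\tau_\one=\id,\qquad \tau_{X\ot Y}=(\tau_X\ra Y)\circ(X\la\tau_Y).
\end{equation}
Its morphisms are those of $\cC$ that commute with $\tau$. The \emph{centre}
$\cZ_{\cC^\op}(\cC)$ is the full subcategory on which all $\tau_Y$ are
invertible. The \emph{stable centre} $\cZ'_{\cC^\op}(\cC)$ is the full
subcategory of the centre on which the map $T(\one\ot M)\to T(M\ot\one)$ induced
by $\tau_M$ fixes $\id_M$.
\end{dfn}

The second identity in \eqref{hex} is the hexagon axiom. It makes $\tau_\one$
idempotent, so the first identity is automatic in the centre.

\subsection{Lax and oplax traces}

\begin{dfn}
A \emph{lax trace} on $M$ is a natural family of maps
$\tr_{X,Y}\colon T(X\ot Y)\to T(Y\ot X)$ such that
\begin{equation}\label{lax}
\tr_{X,\one}=\id,\qquad \tr_{Z,X\ot Y}=\tr_{Y\ot Z,X}\circ\tr_{Z\ot X,Y}.
\end{equation}
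An \emph{oplax trace} on $M$ is a natural family
$\tl_{Y,X}\colon T(Y\ot X)\to T(X\ot Y)$ such that
\begin{equation}\label{oplax}
\tl_{\one,X}=\id,\qquad \tl_{Y\ot Z,X}=\tl_{Z,X\ot Y}\circ\tl_{Y,Z\ot X}.
\end{equation}
The \emph{twist} $\sigma\colon M\to M$ is $\tr_{\one,M}(\id_M)$ in the first case
and $\tl_{M,\one}(\id_M)$ in the second. With the morphisms of $\cC$ that commute
with the traces, we obtain categories $\Lax(\cC)$ and $\Oplax(\cC)$.
\end{dfn}

An invertible lax trace makes $T$ a \emph{weak trace functor} in the sense of
\cite[Def.~2.7]{Kow}. If moreover $\tr_{\one,X}=\id$ for all $X$, then $T$ is a
\emph{trace functor} in the sense of Kaledin \cite{Kal}.

\begin{lem}\label{twist}
\begin{enumerate}
\item[(i)] A lax trace satisfies $\tr_{Y,X}\tr_{X,Y}f=\sigma\circ f$. Its twist
is an endomorphism in $\Lax(\cC)$, and the trace is invertible if and only if the
twist is. The same holds for oplax traces.
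\item[(ii)] If $\cC$ is biclosed, its weak centre is isomorphic to $\Lax(\cC)$.
Its centre is isomorphic to the full subcategory of $\Lax(\cC)$, and also to that
of $\Oplax(\cC)$, on which $\sigma$ is invertible. In both, the stable centre is
given by $\sigma=\id$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): By \eqref{lax} with $Z=\one$, the composite is $\tr_{\one,X\ot Y}$. By the
Yoneda lemma, this is composition with $\sigma$, which gives the criterion for
invertibility. Rotating three times gives $\tr(\sigma\circ f)=\sigma\circ\tr f$.
For oplax traces, reverse the monoidal product.

(ii): By the Yoneda lemma, $\tau_Y$ is the same as a natural map
$\tr_{-,Y}\colon T(-\ot Y)\to T(Y\ot-)$. Then \eqref{hex} becomes \eqref{lax},
and stability becomes $\sigma=\id$. The rule $\tl_{Y,X}=\tr_{X,Y}^{-1}$ matches
invertible lax traces with invertible oplax ones and inverts the twist. Now
apply (i).
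\end{proof}

In our examples the adjunctions are $k$-linear, and hence so are the maps
$\tr_{X,Y}$.

\section{Modules and anti Yetter-Drinfel'd contramodules}

\subsection{Closedness of $\umod$}
A left $U$-module $X$ is an $A$-bimodule by $axb=s(a)t(b)x$. The action on
$X\ot Y$ is diagonal, and $u\in U$ acts on the unit object $A$ by
$a\mapsto\ve(us(a))$. The next lemma goes back to \cite[\S3]{Sch}.

\begin{lem}\label{closed1}
The category $\umod$ is biclosed. The map $\tU\ot_\Aop Y\to U\ot Y$,
$u\ot y\mapsto u(1\ot y)$, is an isomorphism of $U$-modules. Hence every
$g\in\Hom_\Aop(Y,M)$ equals $\hat g(1\ot-)$ for a unique $\hat g\in T(U\ot Y)$.
Moreover, every $f\in T(X\ot Y)$ satisfies
\begin{equation}\label{move}
f(ux\ot y)=u_+f(x\ot u_-y).
\end{equation}
\end{lem}

\begin{proof}
The functors $Y\ot-\simeq(Y\ot U)\ot_U-$ and $-\ot Y\simeq(U\ot Y)\ot_U-$ have the
right adjoints $\Hom_U(Y\ot U,-)$ and $\Hom_U(U\ot Y,-)$. The stated map is
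$\alpha_\ell\ot_UY$, and \eqref{move} follows from \eqref{H2}.
\end{proof}

\subsection{Contramodules}
Put $FM=\Hom_\Aop(\Ut,M)$. Given a map $\gamma\colon FM\to M$, we write
$\gamma_v(g(v))$ for $\gamma(g)$. A \emph{contramodule} is a right $A$-module $M$
with an additive map $\gamma$ such that $\gamma_v(m\ve(v))=m$ and
\begin{align}
\gamma_v\big(g(s(a)v)\big)&=\gamma(g)a,\label{c1}\\
\gamma_v\gamma_w\big(h(v\ot w)\big)&=\gamma_v\big(h(v_{(1)}\ot v_{(2)})\big)
\label{c2}
\end{align}
for all $g\in FM$ and $h\in\Hom_\Aop(U\ot U,M)$. It has an induced left $A$-action
\begin{equation}\label{c3}
am=\gamma_v\big(m\,\ve(vs(a))\big).
\end{equation}
Taking $h(v\ot w)=g(v)\ve(ws(a))$ and $h(v\ot w)=g(s\ve(vs(a))\,w)$ in
\eqref{c2}, and using \eqref{B3}, we obtain
\begin{equation}\label{c4}
\gamma_v\big(a\,g(v)\big)=\gamma_v\big(g(vt(a))\big),\qquad
a\gamma(g)=\gamma_v\big(g(vs(a))\big).
\end{equation}

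\begin{dfn}
An \emph{aYD contramodule} is a left $U$-module and contramodule $M$ whose two
$A$-bimodule structures agree, and for which
\begin{equation}\label{ayd1}
u\gamma(g)=\gamma_v\big(u_{(2)+}\,g(u_{(2)-}vu_{(1)})\big).
\end{equation}
It is \emph{stable} if $\gamma_v(vm)=m$ for all $m\in M$.
\end{dfn}

By \eqref{H4}, this is \cite[Def.~3.6]{Kow}. The right-hand side of \eqref{ayd1}
is well defined by \eqref{H1}, \eqref{H5} and \eqref{c4}.

\subsection{The centre of $\umod$}

\begin{theorem}\label{main1}
The formula
\begin{equation}\label{form1}
(\tr f)(y\ot x)=\gamma_v\big(f(x\ot vy)\big),\qquad f\in T(X\ot Y),
\end{equation}
defines an isomorphism from the category of aYD contramodules to $\Lax(\umod)$.
The twist is $\sigma(m)=\gamma_v(vm)$.
\end{theorem}

\begin{proof}
For $f\in T(X\ot Y)$, $x\in X$ and $y\in Y$, put $g(v)=f(x\ot vy)$. Every
$g\in FM$ arises in this way, namely from $f=\hat g$ and $x=y=1$.

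Given a lax trace, set $\gamma(g)=(\tr\,\hat g)(1\ot1)$. The pullback of $f$ along
the module maps $U\to X$, $u\mapsto ux$, and $U\to Y$, $u\mapsto uy$, is $\hat g$.
Naturality therefore gives \eqref{form1}. In particular, $\tr$ and $\gamma$
determine each other.

To compare the axioms, we record four properties of formula \eqref{form1}.
\begin{enumerate}
\item[(a)] Replacing $(y,x)$ by $(ya,x)$, $(y,ax)$ or $(y,xa)$ turns its right-hand
side $\gamma(g)$ into $\gamma_v(g(vt(a)))$, $\gamma_v(a\,g(v))$ or
$\gamma_v(g(s(a)v))$, respectively.
\item[(b)] For $f\in T(X\ot A)=T(X)$, it gives
$(\tr f)(a\ot x)=\gamma_v\big(f(x)\ve(vs(a))\big)$.
\item[(c)] For $f\in T(Z\ot X\ot Y)$, put $h(v\ot w)=f(z\ot vx\ot wy)$. Then
\begin{align*}
(\tr_{Z,X\ot Y}f)(x\ot y\ot z)&=\gamma_v\big(h(v_{(1)}\ot v_{(2)})\big),\\
(\tr_{Y\ot Z,X}\tr_{Z\ot X,Y}f)(x\ot y\ot z)&=\gamma_v\gamma_w\big(h(v\ot w)\big).
\end{align*}
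Every $h\in\Hom_\Aop(U\ot U,M)$ arises, from $f=\hat h$ and $x=y=z=1$.
\item[(d)] By \eqref{move}, replacing $(y,x)$ by $(py,qx)$ with $p,q\in U$ turns
$\gamma(g)$ into $\gamma_v(q_+g(q_-vp))$.
\end{enumerate}
Let $\tr$ be a lax trace. By (a), the right $A$-linearity of $\tr f$ gives
\eqref{c1}. By (b) with $f=\id_M$, the unit axiom gives \eqref{c3} for the left
$A$-action of the module $M$, including the case $a=1$. By (c), the second axiom
in \eqref{lax} gives \eqref{c2}. By (d) with $p\ot q=\Delta(u)$, the $U$-linearity
of $\tr f$ gives \eqref{ayd1}.

Conversely, let $M$ be an aYD contramodule. By (a) and \eqref{c4}, formula
\eqref{form1} defines a map on $Y\ot X$, and by (d) this map is $U$-linear. The
construction is visibly natural, and \eqref{lax} follows from (b) and (c).

Since every $g$ occurs in \eqref{form1}, a module map commutes with the traces if
and only if it commutes with the contraactions. The twist is obtained by taking
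$X=A$ and $f=\id_M$.
\end{proof}

\begin{rem}
Under $Y\la M\simeq\Hom_\Aop(Y,M)$ and $M\ra Y=T(Y\ot U)$, the morphism $\tau_Y$
sends $g$ to $\tr\,\hat g$. Thus
$(\tau_Yg)(y\ot u)=\gamma_v(u_+g(u_-vy))$ and $\gamma(g)=(\tau_Ug)(1\ot1)$, so
our correspondence is the one of \cite[Thm.~3.8]{Kow}.
\end{rem}

In view of Lemma~\ref{twist}, only the last sentence of Theorem~\ref{A} remains to
be proved. Under its projectivity assumption, it answers the question in
\cite[Rem.~3.4]{KS} for Hopf algebroids.

\begin{prop}\label{inv1}
If $U$ is also right Hopf and $\sU$ is projective, then the twist of every aYD
contramodule is bijective.
\end{prop}

\begin{proof}
By \eqref{c4}, every contramodule $P$ has a natural map
\[
c_P\colon FP\to\Hom_A(\sU,P),\qquad c_P(g)(u)=\gamma_v\big(g(vu)\big).
\]
The free contramodule $FV$ has $\gamma(G)(w)=G(w_{(1)})(w_{(2)})$ and
$(ahb)(w)=h(s(b)ws(a))$. Hence $c_{FV}(G)(u)(w)=G(w_{(1)}u)(w_{(2)})$, that is,
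$c_{FV}=\Hom_\Aop(\alpha_r,V)$, which is bijective. The canonical presentation
$FFP\rightrightarrows FP\to P$ by free contramodules is a split coequaliser of
right $A$-modules. It is therefore preserved by $F$, and also by the exact functor
$\Hom_A(\sU,-)$. So every $c_P$ is bijective.

Now let $M$ be an aYD contramodule. Using $\alpha_r$ in place of $\alpha_\ell$ in
Lemma~\ref{closed1}, we see that $f\mapsto f(-\ot1)$ is a bijection
$T(U\ot U)\to\Hom_A(\sU,M)$. It sends $\tr\,\hat g$ to $c_M(g)$, so $\tr_{U,U}$ is
bijective. By Lemma~\ref{twist}(i), composition with $\sigma$ is then bijective on
$T(U\ot U)\simeq FM$. The map $\sigma$ is a retract of this bijection, by means of
$m\mapsto m\ve(-)$ and $g\mapsto g(1)$.
\end{proof}

\begin{ex}\label{counter}
Let $U=H$ be a Hopf algebra over a field $A=k$, so that
$u_+\ot u_-=u_{(1)}\ot S(u_{(2)})$. Equip the free contramodule $M=\Hom_k(H,H)$
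with the left action
\[
(u\varphi)(w)=u_{(2)}\,\varphi\big(S(u_{(3)})wu_{(1)}\big).
\]
For $G\in FM$, both sides of \eqref{ayd1} send $w$ to
\[
u_{(3)}\,G\big(S(u_{(5)})w_{(1)}u_{(1)}\big)\big(S(u_{(4)})w_{(2)}u_{(2)}\big).
\]
Thus $M$ is an aYD contramodule. Its twist is
\[
\sigma(\varphi)(w)=(w_{(1)}\varphi)(w_{(2)})
=w_{(2)}\,\varphi\big(S(w_{(3)})w_{(4)}w_{(1)}\big)=w_{(2)}\,\varphi(w_{(1)}).
\]
If $\sigma$ is surjective, some $\varphi$ satisfies
$w_{(2)}\varphi(w_{(1)})=\ve(w)1$ for all $w$. Applying $S$ to this equation, or
substituting $S(w)$ for $w$ in it, gives
\[
S\varphi(w_{(1)})\,S(w_{(2)})=\ve(w)1=S(w_{(1)})\,\varphi S(w_{(2)}).
\]
As $\id$ is the convolution inverse of $S$, it follows that
$S\varphi=\id=\varphi S$. There are Hopf algebras whose antipode is not bijective
\cite{Tak}. Over any of them, $M$ lies in the weak centre but not in the centre.
\end{ex}

\subsection{Cyclic structures on $\Ext$}
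The simplicial $U$-module $\mathrm{Bar}_q=U^{\ot_\Aop(q+1)}$ has elements
$(u^0,\dots,u^q)$, and $U$ acts on $u^0$. For $i<q$, the $i$th face multiplies
$u^i$ and $u^{i+1}$. The last face replaces $(u^{q-1},u^q)$ by $u^{q-1}t\ve(u^q)$,
and the $i$th degeneracy inserts $1$ after $u^i$. Setting $u^0=1$ identifies
$\Hom_U(\mathrm{Bar}_\bullet,M)$ with $C^\bullet(U,M)$ and defines its cofaces
$\delta_i$ and codegeneracies $\varsigma_i$. The bar complex resolves $A$, with
contracting homotopy given by inserting $1$ in front, and its terms are projective
if $\Ut$ is. Hence Theorem~\ref{B} reduces to the following statement.

\begin{theorem}\label{cyclic}
If $M$ is a stable aYD contramodule, then $T$ is a trace functor. There are
isomorphisms $C^q(U,M)\simeq T(U^{\ot(q+1)})$ under which the maps
$\tau=\tr_{U,U^{\ot q}}$ are given by \eqref{tau} and make $C^\bullet(U,M)$
cocyclic.
\end{theorem}

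\begin{proof}
The first claim follows from Theorem~\ref{main1} and Lemma~\ref{twist}(i). By
Lemma~\ref{closed1}, the recursion
\[
\beta(u^0)=u^0,\qquad \beta(u^0,\dots,u^q)=u^0\big(1\ot\beta(u^1,\dots,u^q)\big)
\]
defines isomorphisms $\beta\colon\mathrm{Bar}_q\to U^{\ot(q+1)}$ of $U$-modules.
By induction on $q$, they turn the $i$th face and degeneracy into $\ve$ and
$\Delta$ applied to the $i$th factor, and
\[
\beta(u^0,\dots,u^q)
=\beta(u^0_{(1)},\dots,u^{q-1}_{(1)})\ot u^0_{(2)}\cdots u^{q-1}_{(2)}u^q .
\]
Let $f\in C^q(U,M)$ correspond to $f'\in T(U^{\ot(q+1)})$, so that
$f=f'(1\ot\beta(-))$. With $w$ as in \eqref{tau}, formula \eqref{form1} gives
\[
(\tau f')\big(\beta(1,u^1,\dots,u^q)\big)
=\gamma_v\big(f'(w\ot\beta(v,u^1_{(1)},\dots,u^{q-1}_{(1)}))\big).
\]
By \eqref{move}, this is \eqref{tau}.

The cocyclic identities are formal, as in \cite{Kal,HKS}. Since $\sigma=\id$, the
family $\tr_{Y,X}=\tr_{X,Y}^{-1}$ is also an oplax trace. Hence
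$\tau^j=\tr_{U^{\ot j},U^{\ot(q+1-j)}}$ in degree $q$, and in particular
$\tau^{q+1}=\id$. Naturality in the second variable gives
$\tau\delta_i=\delta_{i-1}\tau$ and $\tau\varsigma_i=\varsigma_{i-1}\tau$ for
$i\geq1$. Naturality in the first variable, along $\ve$ and $\Delta$, gives
$\tau\delta_0=\delta_q$ and $\tau\varsigma_0=\varsigma_q\tau^2$ as maps into
degree $q$.
\end{proof}

\section{Comodules and anti Yetter-Drinfel'd modules}

In this section, $\Ut$ is projective.

\subsection{Comodules}
A left comodule is a left $A$-module $Y$ with an $A$-linear, coassociative and
counital coaction $\lambda\colon Y\to\Ut\ot_AY$, $y\mapsto y_{(-1)}\ot y_{(0)}$.
It is an $A$-bimodule by $ya=\ve(y_{(-1)}s(a))y_{(0)}$, and
\begin{equation}\label{tak}
\lambda(ayb)=s(a)y_{(-1)}s(b)\ot y_{(0)},\qquad
y_{(-1)}t(a)\ot y_{(0)}=y_{(-1)}\ot y_{(0)}a .
\end{equation}
The coaction on $X\ot Y$ is
$x\ot y\mapsto x_{(-1)}y_{(-1)}\ot x_{(0)}\ot y_{(0)}$, and that on $A$ is
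$a\mapsto s(a)\ot1$. Colimits of comodules are computed on the underlying modules,
and so are kernels, because $\Ut$ is flat.

For a left $A$-module $V$, let $CV=\Ut\ot_AV$ be the cofree comodule and let
$\pi=\ve\ot\id\colon CV\to V$. Every $g\in\Hom_A(Y,V)$ equals $\pi\tilde g$ for a
unique $\tilde g\in\Hom^U(Y,CV)$, namely $\tilde g(y)=y_{(-1)}\ot g(y_{(0)})$.
Every comodule $M$ is the kernel of a map between cofree ones:
\begin{equation}\label{cores}
0\longrightarrow M\xrightarrow{\ \lambda\ }CM
\xrightarrow{\ \Delta\ot\id-\id\ot\lambda\ }CCM .
\end{equation}

Call a comodule \emph{finite} if it is finitely generated as a left $A$-module.
Finite sums, images and tensor products of finite comodules are finite.
\emph{Every comodule is the directed union of its finite subcomodules.} To see
this, let $(e_i,e^i)$ be a dual basis of $\Ut$ and put
$y_i=e^i(y_{(-1)})y_{(0)}$. Almost all $y_i$ vanish, and
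$\lambda(y)=\sum e_i\ot y_i$. Then $\sum Ay_i$ contains $y$ by counitality and is a
subcomodule by coassociativity.

\subsection{Anti Yetter-Drinfel'd modules}
Let $M$ be a left comodule with a right $U$-action such that $m\cdot t(a)=am$ and
$m\cdot s(a)=ma$. The action is then a map $\mu\colon CM\to M$,
$u\ot m\mapsto m\cdot u$. Define
\[
B\colon CCM\to CM,\qquad B(p\ot q\ot m)=q_-m_{(-1)}p\ot m_{(0)}\cdot q_+ .
\]
For fixed $p$ and $q$, the map $w\ot m\mapsto q_-wp\ot m\cdot q_+$ is well defined
on $CM$ by \eqref{H1}. That $B$ is balanced over $A$ in both places follows from
\eqref{H5} and \eqref{tak}.

\begin{dfn}
Such an $M$ is an \emph{aYD module} if
\begin{equation}\label{ayd2}
\lambda\circ\mu=B\circ(\Delta\ot\id)\colon CM\to CM .
\end{equation}
It is \emph{stable} if $m_{(0)}\cdot m_{(-1)}=m$ for all $m\in M$.
\end{dfn}

By \eqref{H4}, equation \eqref{ayd2} is the usual condition
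$\lambda(m\cdot u)=u_-m_{(-1)}u_{+(1)}\ot m_{(0)}\cdot u_{+(2)}$ of
\cite[Def.~4.2]{Kow}.

\subsection{Closedness of $\ucomod$}
The next lemma is all that we need to know about internal Homs of comodules.

\begin{lem}\label{closed2}
The category $\ucomod$ is biclosed. If $Y$ is finite, then the evaluation
$\ev\colon Y\ot(M\ra Y)\to M$ induces a bijection
\[
e\colon M\ra Y\to\Hom_A(Y,M),\qquad x\mapsto\ev(-\ot x).
\]
\end{lem}

\begin{proof}
The category $\ucomod$ is a Grothendieck category, generated by the finite
comodules. The functors $Y\ot-$ and $-\ot Y$ preserve colimits, so they have right
adjoints by the special adjoint functor theorem.

The map $e$ is natural in $M$, and both its source and its target are left exact in
$M$. By \eqref{cores}, we may assume that $M=CV$. Let $A$ act on $\Hom_A(Y,V)$ by
$(ag)(y)=g(ya)$. Then
\begin{align*}
\Hom^U(Y\ot X,CV)&\simeq\Hom_A(Y\ot X,V)\\
&\simeq\Hom_A(X,\Hom_A(Y,V))\simeq\Hom^U(X,C\Hom_A(Y,V)).
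\end{align*}
Thus $CV\ra Y=C\Hom_A(Y,V)$, and $\pi\,\ev(y\ot u\ot g)=g(y\ve(u))$. By
\eqref{tak},
\[
e(u\ot g)(y)=y_{(-1)}u_{(1)}\ot g(y_{(0)}\ve(u_{(2)}))=y_{(-1)}u\ot g(y_{(0)}).
\]

Let $N$ denote the comodule $CV$ with the left $A$-action by the comodule
endomorphisms $w\ot v\mapsto wt(a)\ot v$. The last formula shows that $e$ is the
composite
\begin{align*}
\Ut\ot_A\Hom_A(Y,V)&\longrightarrow\Ut\ot_A\Hom^U(Y,N)
\longrightarrow\Hom^U(Y,\Ut\ot_AN)\\
&\longrightarrow\Hom^U(Y,CCV)\simeq\Hom_A(Y,CV)
\end{align*}
of the following bijections. The first is induced by $g\mapsto\tilde g$, which is
$A$-linear by \eqref{tak}. The second is the canonical map, where the coaction on
$\Ut\ot_AN$ comes from $N$. It is bijective because $\Ut$ is a summand of a free
module and $\Hom^U(Y,-)$ preserves direct sums for finite $Y$. The third is induced
by the colinear map
\[
\Ut\ot_AN\to CCV,\qquad u\ot(w\ot v)\mapsto w_{(1)}\ot w_{(2)}u\ot v,
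\]
which is the isomorphism $\alpha_\ell\ot_AV$.
\end{proof}

\subsection{The centre of $\ucomod$}

\begin{theorem}\label{main2}
The formula
\begin{equation}\label{form2}
(\tl f)(x\ot y)=f(y_{(0)}\ot x)\cdot y_{(-1)},\qquad f\in T(Y\ot X),
\end{equation}
defines an isomorphism from the category of aYD modules to $\Oplax(\ucomod)$. The
twist is $\sigma(m)=m_{(0)}\cdot m_{(-1)}$.
\end{theorem}

\begin{proof}
For $f\in T(Y\ot X)$, $x\in X$ and $y\in Y$, put
\[
\xi=y_{(-1)}\ot f(y_{(0)}\ot x)\in CM,
\]
so that the right-hand side of \eqref{form2} is $\mu(\xi)$. Every $\xi\in CM$
arises in this way: take a finite subcomodule $Y\subset CM$ containing $\xi$, and
let $f=\ev$, $x=e^{-1}(\pi|_Y)$ and $y=\xi$.

Let $\tl$ be an oplax trace. For finite $Y$ and $g\in\Hom_A(Y,M)$, define a
$k$-linear map $\theta(g)\colon Y\to M$ by
$\theta(g)=(\tl\,\ev)(e^{-1}(g)\ot-)$. Every $f\in T(Y\ot X)$ is the pullback of
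$\ev$ along a morphism $X\to M\ra Y$. So naturality in $X$ gives
\[
(\tl f)(x\ot-)=\theta\big(f(-\ot x)\big).
\]
Naturality in $Y$ then gives $\theta(gj)=\theta(g)j$ for every morphism $j$ of
finite comodules. Consequently, the maps $\theta(\pi|_W)$ for finite subcomodules
$W\subset CM$ glue to a map $\mu\colon CM\to M$, and
$\theta(g)=\theta(\pi\tilde g)=\mu\tilde g$. With $m\cdot u=\mu(u\ot m)$, this is
\eqref{form2} for finite $Y$. For arbitrary $Y$, restrict to a finite subcomodule
containing $y$. In particular, $\tl$ and $\mu$ determine each other.

To compare the axioms, we record four properties of formula \eqref{form2}.
\begin{enumerate}
\item[(a)] Write $\xi=u\ot m$, with summation understood. By \eqref{tak}, replacing
$(x,y)$ by $(xa,y)$, $(x,ay)$ or $(ax,y)$ turns $\mu(\xi)$ into $(ma)\cdot u$,
$m\cdot(s(a)u)$ or $m\cdot(ut(a))$, respectively.
\item[(b)] For $f\in T(A\ot X)=T(X)$, it gives $(\tl f)(x\ot a)=f(x)\cdot s(a)$.
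\item[(c)] For $f\in T(Y\ot Z\ot X)$, put $h(y\ot z)=f(y\ot z\ot x)$. Then
\begin{align*}
(\tl_{Y\ot Z,X}f)(x\ot y\ot z)&=h(y_{(0)}\ot z_{(0)})\cdot(y_{(-1)}z_{(-1)}),\\
(\tl_{Z,X\ot Y}\tl_{Y,Z\ot X}f)(x\ot y\ot z)
&=\big(h(y_{(0)}\ot z_{(0)})\cdot y_{(-1)}\big)\cdot z_{(-1)}.
\end{align*}
For finite $Y$ and $Z$, every $h\in\Hom_A(Y\ot Z,M)$ arises, by
Lemma~\ref{closed2}.
\item[(d)] Suppose that $\mu$ is an action compatible with the $A$-bimodule
structure, so that $B$ is defined. For $p\in U$, the colinearity of $f$ and
\eqref{H3} give
\begin{align*}
B(p\ot\xi)
&=y_{(-2)-}\,y_{(-1)}x_{(-1)}p\ot f(y_{(0)}\ot x_{(0)})\cdot y_{(-2)+}\\
&=x_{(-1)}p\ot(\tl f)(x_{(0)}\ot y).
\end{align*}
Substituting $\lambda(y)$ for $p\ot y$, we obtain
\[
B(\Delta\ot\id)(\xi)=x_{(-1)}y_{(-1)}\ot(\tl f)(x_{(0)}\ot y_{(0)}).
\]
On the other hand, $\lambda\mu(\xi)=\lambda((\tl f)(x\ot y))$. As every $\xi$
occurs, \eqref{ayd2} holds if and only if all the maps $\tl f$ are colinear.
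\end{enumerate}
If $M$ is an aYD module, then (a) shows that \eqref{form2} defines a left
$A$-linear map on $X\ot Y$, and by (d) this map is colinear. The construction is
visibly natural, and \eqref{oplax} follows from (b) and (c).

Conversely, let $\tl$ be an oplax trace. By (b) with $f=\id_M$, we have
$m\cdot s(a)=ma$. Hence $m\cdot1=m$ and $m\cdot t(a)=\mu(1\ot am)=am$. By (a), the
left $A$-linearity of $\tl f$ gives $m\cdot(ut(a))=a(m\cdot u)$. For associativity,
choose finite subcomodules $Y,Z\subset U$ with $u\in Y$ and $v\in Z$, and apply (c)
to $h(y\ot z)=\ve(yz)m$ at the element $u\ot v$. The first line of (c) is
\[
\mu\big(u_{(1)}v_{(1)}\ot\ve(u_{(2)}v_{(2)})m\big)=m\cdot(uv).
\]
By \eqref{B3}, for every $z\in U$ we have
\[
\mu\big(u_{(1)}\ot\ve(u_{(2)}z)m\big)=m\cdot(u\,t\ve(z))=\ve(z)(m\cdot u).
\]
So the second line of (c) is
$\mu(v_{(1)}\ot\ve(v_{(2)})(m\cdot u))=(m\cdot u)\cdot v$. Thus $\mu$ is an action,
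and (d) gives \eqref{ayd2}.

Since every $\xi$ occurs, a comodule map commutes with the traces if and only if it
commutes with the actions. The twist is obtained by taking $X=A$ and $f=\id_M$.
\end{proof}

Together with Lemma~\ref{twist}, this proves the stable part of Theorem~\ref{C}.
The next proposition completes its proof.

\begin{prop}\label{inv2}
If $U$ is also right Hopf and $\sU$ is flat, then the twist of every aYD module is
bijective.
\end{prop}

\begin{proof}
For a comodule $Y$, consider the natural map
\[
c_Y\colon Y\ot_A\sU\to\Ut\ot_AY,\qquad y\ot u\mapsto y_{(-1)}u\ot y_{(0)} .
\]
Its source and target are exact in $Y$, and $c_{CV}=\alpha_r\ot_AV$. By
\eqref{cores}, $c_Y$ is always bijective. Write
$y_{[0]}\ot y_{[1]}=c_Y^{-1}(1\ot y)$. For an aYD module $M$, put
$\sigma'(m)=m_{[0]}\cdot m_{[1]}$. Then
\[
\sigma(m_{[0]})\cdot m_{[1]}=\mu\,c_M(m_{[0]}\ot m_{[1]})=\mu(1\ot m)=m .
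\]
By Lemma~\ref{twist}(i) and Theorem~\ref{main2}, $\sigma$ is a morphism of aYD
modules. Its $U$-linearity shows that the left-hand side is $\sigma\sigma'(m)$. Its
colinearity and the naturality of $c$ show that it is also $\sigma'\sigma(m)$.
\end{proof}

The bijectivity of $c_Y$ is called skew regularity by Han and Schauenburg
\cite[\S3.1]{HS}, who prove it with an explicit inverse. The map
$y\mapsto y_{[0]}\ot y_{[1]}$ is the right coaction of \cite[Thm.~4.1.1]{CGK},
which goes back to Ph\`ung H\^o Hai and is the one used in \cite{Kow}.

\subsection{Traces on $\ucomod$}
Under the hypotheses of Proposition~\ref{inv2}, every aYD module $M$ gives a weak
trace functor $\Hom^U(-,M)$ with $\tr_{X,Y}=\tl_{Y,X}^{-1}$. It is a trace functor
exactly when $M$ is stable. For $f\in T(X\ot Y)$, formula \eqref{form2} applied to
$f=\tl(\tr f)$ gives
\[
f(x\ot y_{[0]})\cdot y_{[1]}
=(\tr f)(y_{[0](0)}\ot x)\cdot(y_{[0](-1)}y_{[1]})=(\tr f)(y\ot x).
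\]
This is the formula of \cite[Thm.~4.17]{Kow}. Since a central structure is
determined by its trace, the isomorphism of Theorem~\ref{C} is the equivalence
constructed in \cite{Kow}.

\appendix

\section{Bialgebroids and Hopf algebroids}\label{app}

\subsection{Bialgebroids}
A left bialgebroid $(U,A)$ comes with algebra maps $s\colon A\to U$ and
$t\colon\Aop\to U$ whose images commute. The symbols $\sU$, $\Ut$, $\tU$ and $\Us$
denote $U$ with $a\in A$ acting by $s(a)u$, $t(a)u$, $ut(a)$ and $us(a)$,
respectively. For the first two actions, $U$ is an $A$-coring with coproduct
$\Delta\colon U\to\Ut\ot_A\sU$, $u\mapsto u_{(1)}\ot u_{(2)}$, and counit $\ve$.
One requires
\[
u_{(1)}t(a)\ot u_{(2)}=u_{(1)}\ot u_{(2)}s(a),\qquad
\ve(uv)=\ve(u\,s\ve(v))=\ve(u\,t\ve(v)),
\]
and further that $\Delta$ is unital and multiplicative and that $\ve(1)=1$. It
follows that $\Delta(us(a)t(b))=u_{(1)}s(a)\ot u_{(2)}t(b)$, and counitality then
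gives
\begin{equation}\label{B3}
t\ve(u_{(2)}v)\,u_{(1)}=u\,t\ve(v),\qquad s\ve(u_{(1)}v)\,u_{(2)}=u\,s\ve(v).
\end{equation}

\subsection{Left and right Hopf algebroids}
The Hopf-Galois maps are
\begin{align*}
\alpha_\ell&\colon\tU\ot_\Aop\Ut\to\Ut\ot_A\sU,&
u\ot v&\mapsto u_{(1)}\ot u_{(2)}v,\\
\alpha_r&\colon\Us\ot_A\sU\to\Ut\ot_A\sU,&
u\ot v&\mapsto u_{(1)}v\ot u_{(2)}.
\end{align*}
The bialgebroid is \emph{left Hopf} if $\alpha_\ell$ is bijective, and \emph{right
Hopf} if $\alpha_r$ is. In the first case, put
$u_+\ot u_-=\alpha_\ell^{-1}(u\ot1)$. We use five standard identities
\cite[Prop.~3.7]{Sch}, each of which is checked by applying $\alpha_\ell$:
\begin{align}
t(a)u_+\ot u_-&=u_+\ot u_-t(a),\label{H1}\\
u_{+(1)}\ot u_{+(2)}u_-&=u\ot1,\label{H2}\\
u_{(1)+}\ot u_{(1)-}u_{(2)}&=u\ot1,\label{H3}\\
u_{+(1)}\ot u_{+(2)}\ot u_-&=u_{(1)}\ot u_{(2)+}\ot u_{(2)-},\label{H4}\\
(s(a)t(b)u)_+\ot(s(a)t(b)u)_-&=s(a)u_+\ot u_-s(b).\label{H5}
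\end{align}

\end{document}
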